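\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
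\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\nr}{\operatorname{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\fin}{\mathrm{fin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\allowdisplaybreaks

\title[A short proof of a trace formula of Jacquet-Zagier type]{A short proof of the explicit trace formula of Jacquet-Zagier type for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Sugiyama and Tsuzuki for the average of adjoint $L$-functions over Hilbert cusp forms of square-free level. The elliptic terms, the hyperbolic terms and one unipotent term are values of a single Euler product, whose finite factors all come from one recursion. The proof needs no assumption at the prime $2$ and gives the formula on a wider strip. It also shows that a multiplicity in the printed elliptic sum has to be corrected.
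\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Zagier \cite{Zagier} integrated the kernel of a Hecke operator against an Eisenstein series, and so expressed a sum of symmetric square $L$-functions of cusp forms on $\mathrm{SL}_2(\Z)$ through $L$-functions of quadratic characters. Mizumoto \cite{Mizumoto} and Takase \cite{Takase} carried this over to totally real fields of narrow class number one. Jacquet and Zagier \cite{JZ} gave a less explicit adelic version for compactly supported test functions. In level one over $\Q$, a formula of the same kind was obtained in another way by Balkanova and Frolenkov \cite{BF}.

Sugiyama and Tsuzuki \cite[Theorem 1.1]{ST} found the explicit formula for square-free level over a totally real field $F$ of any class number in which $2$ splits completely; see \cite{Sugiyama} for an application and for a comparison with the earlier formulas. Theirs is the only proof in this generality known to us. They smooth the Eisenstein series by a contour integral and split the kernel into conjugacy classes of $\GL_2(F)$. This requires periods of Eisenstein series along tori, uniqueness of spherical functions, eight families of local orbital integrals, and estimates of all of these for two separate convergence proofs.

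In this paper we return to Zagier's plan, which is to unfold the Eisenstein series first and then sort the matrices by trace and determinant. Three observations make this plan short in the generality of \cite{ST}.
\begin{itemize}
\item[(a)] Far enough to the right, absolute convergence follows from a trivial majorant which ignores one matrix entry (Lemma~\ref{majorant}).
\item[(b)] Each regular term satisfies its own functional equation. The Phragm\'en-Lindel\"of principle therefore spreads that majorant over the whole strip, and no uniform estimate of local factors or of $L$-values is needed (\S\ref{proof}).
\item[(c)] At a finite place, every orbital integral is a linear combination of generating series for the roots of a quadratic congruence. One recursion computes these in every residue characteristic (\S\ref{finite}).
\end{itemize}

The unfolding, the counting of roots and the reduction of the real integral to a Legendre function are ideas of \cite{Zagier}. The adelic unfolding is in \cite{JZ}, and Warade \cite{Warade} has recently applied it over $\Q$, in level one, to test functions close to ours. The polynomials $\omega(f)$ of \S\ref{finite} are known from zeta functions of quadratic orders (\cite{Zagier}, \cite{Espinosa}). The test function is taken from \cite{ST}, with its resolvent factor rewritten in the manner of Godement and Jacquet. The use of Atkin-Lehner eigenvectors for old forms, and of fixed points on the projective line for the level, is classical. No result of \cite{ST} is used in the proof.

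\subsection{Description of the main result}\label{main}
Let $F$ be a totally real number field with integer ring $\fo$, adele ring $\A$ and absolute discriminant $D_F$. Let $\Sigma_\infty$ and $\Sigma_\fin$ be its sets of infinite and finite places. For $v\in\Sigma_\fin$, the symbols $\fo_v$, $\fp_v$, $\varpi_v$ and $q_v$ have their usual meaning. We write $S(\fa)$ for the set of places dividing an ideal $\fa$, and $\nr(\fa)$ for its norm. Global $L$-functions include their gamma factors. The local factors of $\zeta_F$ are denoted by $\zeta_v$, so that $\zeta_v(u)=\Gamma_\R(u)=\pi^{-u/2}\Gamma(u/2)$ for $v\in\Sigma_\infty$. We put $\delta(P)=1$ or $0$ according as $P$ holds or not. Throughout, the complex variables $z$ and $w$ are tied by
$$w=\tfrac{z+1}{2}.$$

Fix even integers $l=(l_v)_{v\in\Sigma_\infty}$ with $l_v\ge4$, a non-zero square-free ideal $\fn\subset\fo$, a finite set $S\subset\Sigma_\fin$ disjoint from $S(\fn)$, and $\bs=(s_v)\in\C^S$. Set
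$$m=\min\bigl(\{l_v-1\mid v\in\Sigma_\infty\}\cup\{\Re s_v\mid v\in S\}\bigr).$$

Let $\Pi_{\rm cus}(l,\fn)$ be the finite set of cuspidal representations $\pi$ of $\mathrm{PGL}_2(\A)$ whose conductor $\ff_\pi$ divides $\fn$ and whose component at each $v\in\Sigma_\infty$ is the discrete series of weight $l_v$. For $\pi_v$ unramified, let $x_v(\pi)$ be the sum of its two Satake parameters, and put $Q(\pi_v)=x_v(\pi)/(q_v^{1/2}+q_v^{-1/2})\in(-1,1)$. The adjoint $L$-function $L(w,\pi;\Ad)$ is entire (\cite{GJ}). Its factor is $\Gamma_\R(w+1)\Gamma_\C(w+l_v-1)$ at $v\in\Sigma_\infty$, where $\Gamma_\C(u)=2(2\pi)^{-u}\Gamma(u)$, and $\zeta_v(w+1)$ at $v\in S(\ff_\pi)$. With $Q_v^{(z)}=(q_v^w+q_v^{1-w})/(1+q_v)$, define
\begin{align*}
W_\fn^{(z)}(\pi)&=\nr(\fn\ff_\pi^{-1})^{1-w}\prod_{v\in S(\fn\ff_\pi^{-1})}\Bigl\{1+\frac{Q_v^{(z)}-Q(\pi_v)^2}{1-Q(\pi_v)^2}\Bigr\},\\
R(\bs,\pi)&=\prod_{v\in S}\bigl\{q_v^{1/2}x_v(\pi)-q_v^{(1+s_v)/2}-q_v^{(1-s_v)/2}\bigr\}^{-1},\\
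C(l,\fn)&=D_F^{-1}\prod_{v\in\Sigma_\infty}\frac{4\pi}{l_v-1}\prod_{v\in S(\fn)}\frac1{1+q_v}.
\end{align*}
The spectral side of the formula is
$$\hat I^0_{\rm cusp}(\bs,z)=\tfrac12C(l,\fn)D_F^{z-1/2}\nr(\fn)^{w-1}\sum_{\pi\in\Pi_{\rm cus}(l,\fn)}R(\bs,\pi)W_\fn^{(z)}(\pi)\frac{L(w,\pi;\Ad)}{L(1,\pi;\Ad)}.$$

For $\Delta\in F^\times$, let $\varepsilon_\Delta$ and $\fd_\Delta$ be the class field character and the relative discriminant of $F(\sqrt\Delta)/F$; both are trivial if $\Delta$ is a square. Define a fractional ideal $\ff_\Delta$ by $\Delta\fo=\fd_\Delta\ff_\Delta^2$. For $v\in\Sigma_\fin$, $a\in F_v^\times$ and $e\in\{0,1\}$, set
\begin{align*}
\cO_{v,e}^{\Delta,(z)}(a)&=\sum_{u=w,\,1-w}\frac{\zeta_v(2u-1)}{L_v(u,\varepsilon_\Delta)}\Bigl(\frac{1+q_v^{1-u}}{1+q_v}\Bigr)^{e}|a|_v^{u/2},\\
\cS_v^{\Delta,(z)}(s;a)&=-q_v^{-\frac{s+1}2}\times
\begin{cases}
\dfrac{\zeta_v(s+w)\zeta_v(s+1-w)}{L_v(s+1,\varepsilon_\Delta)}\,|a|_v^{\frac{s+1}2}&(|a|_v\le1),\\[3mm]
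\displaystyle\sum_{u=w,\,1-w}\frac{\zeta_v(2u-1)\zeta_v(s+1-u)}{L_v(u,\varepsilon_\Delta)}\,|a|_v^{u/2}&(|a|_v>1).
\end{cases}
\end{align*}
For a fractional ideal $\fa$ with local generators $a_v$, set
$$\bB_\fn^{(z)}(\bs|\Delta;\fa)=\prod_{v\in\Sigma_\fin-(S\cup S(\fn))}\cO_{v,0}^{\Delta,(z)}(a_v)\prod_{v\in S(\fn)}\cO_{v,1}^{\Delta,(z)}(a_v)\prod_{v\in S}\cS_v^{\Delta,(z)}(s_v;a_v).$$
Almost all factors are $1$. For $v\in\Sigma_\infty$, put $A_v(w)=\Gamma(l_v+w-1)\Gamma(l_v-w)/\Gamma(l_v)$ and define even functions of $a\in\R$ by
\begin{align*}
\cO_v^{+,(z)}(a)&=\frac{2\pi A_v(w)}{\Gamma_\R(w)\Gamma_\R(1-w)}\,\delta(|a|>1)\,(a^2-1)^{1/2}\,\fP_{w-1}^{1-l_v}(|a|),\\
\cO_v^{-,(z)}(a)&=\pi iA_v(w)\sgn(a)\,(1+a^2)^{1/2}\bigl\{\fP_{w-1}^{1-l_v}(ia)-\fP_{w-1}^{1-l_v}(-ia)\bigr\}.
\end{align*}
Here $\fP^\mu_\nu$ is the Legendre function of the first kind on $\C-(-\infty,1]$, and $\cO_v^{-,(z)}(0)$ is defined by continuity. Finally, put
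$$U_v(w)=\begin{cases}
(4\pi)^{1-w}\,\Gamma(l_v+w-1)\,\Gamma_\R(w)^{-1}\Gamma(l_v)^{-1}&(v\in\Sigma_\infty),\\
-q_v^{-(s_v+1)/2}\zeta_v(s_v+w)&(v\in S),\\
(1+q_v^w)/(1+q_v)&(v\in S(\fn)),\\
1&(\text{otherwise}).
\end{cases}$$

We call $(t,n)\in F\times F^\times$ \emph{admissible at} $v\in\Sigma_\fin$ if $(ct,c^2n)\in\fo_v\times\fo_v^\times$ for some $c\in F_v^\times$, and \emph{admissible} if this holds for all $v\in\Sigma_\fin-S$. Let $\cN$ be a set of representatives of $F^\times/(F^\times)^2$ containing $1$, and let $\fo(S)_+^\times$ be the group of totally positive $S$-units.

\begin{thm}\label{thm}
Suppose $\Re s_v>2$ for all $v\in S$. On the strip $|\Re z|<2m-1$ we have
$$\hat I^0_{\rm cusp}(\bs,z)=D_F^{z/4}\{\hat J^0_{\rm unip}(\bs,z)+\hat J^0_{\rm unip}(\bs,-z)\}+\hat J^0_{\rm hyp}(\bs,z)+\hat J^0_{\rm ell}(\bs,z),$$
with removable singularities filled in, where
\begin{align*}
\hat J^0_{\rm unip}(\bs,z)&=D_F^{-\frac{z+2}4}\zeta_F(-z)\prod_vU_v(w),\\
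\hat J^0_{\rm hyp}(\bs,z)&=\tfrac12D_F^{-1/2}\zeta_F(1-w)\sum_{a\in\fo(S)_+^\times-\{1\}}\bB_\fn^{(z)}\bigl(\bs|1;\tfrac{a}{(a-1)^{2}}\fo\bigr)\prod_{v\in\Sigma_\infty}\cO_v^{+,(z)}\bigl(\tfrac{a+1}{a-1}\bigr),\\
\hat J^0_{\rm ell}(\bs,z)&=\tfrac12D_F^{w-1}\sum_{(t,n)}\nr(\fd_\Delta)^{w/2}L(w,\varepsilon_\Delta)\,\bB_\fn^{(z)}(\bs|\Delta;n\ff_\Delta^{-2})\\
&\hspace{35mm}\times\prod_{v\in\Sigma_\infty}\cO_v^{\sgn_v(\Delta),(z)}\bigl(t|\Delta|_v^{-1/2}\bigr).
\end{align*}
The last sum is over the admissible $(t,n)\in F\times\cN$ for which $\Delta=t^2-4n$ is not a square. Its term vanishes unless $\ord_v(n\ff_\Delta^{-2})<0$ at every $v\in S(\fn)$ inert in $F(\sqrt\Delta)$. Both series converge absolutely, and uniformly on closed substrips.
\end{thm}

With $\underline l=\min_vl_v$, Theorem 1.1 of \cite{ST} is the case in which $\Re s_v>2\underline l-1$, $|\Re z|<\underline l-3$, the prime $2$ splits completely in $F$, and $S\cup S(\fn)$ contains no dyadic place. For such $\bs$ our strip is $|\Re z|<2\underline l-3$, which is Zagier's range.

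\subsubsection{The multiplicities in the elliptic sum}
The elliptic summand depends only on the class $(t:n)_F=\{(ct,c^2n)\mid c\in F^\times\}$. Our sum meets such a class twice if $t\ne0$, as $(\pm t,n)$, and once if $t=0$. In \cite{ST} the sum is printed as a sum over the classes, with the same factor $\frac12$. It has to be read with the multiplicities just described, since the identity is false when each class is counted once.

To see this, take $F=\Q$, $\fn=\Z$, $S=\varnothing$, $l=6$ and $z=1$. There are no cusp forms, the hyperbolic sum is empty, and $\cO^{+,(1)}_\infty=0$. The unipotent terms are $\pi/6$ and $-\pi/5$. From $\fP_0^{-5}(\tau)=\frac1{5!}(\frac{\tau-1}{\tau+1})^{5/2}$ we get $\cO_\infty^{-,(1)}(\cot\vartheta)=-\frac{2\pi}5\frac{\sin5\vartheta}{\sin\vartheta}$. Moreover $\nr(\fd_\Delta)^{1/2}L(1,\varepsilon_\Delta)$ is $\frac12$ for $\Delta=-4$ and $\frac13$ for $\Delta=-3$. So the summands at $(0,1)$ and $(\pm1,1)$ are $-\pi/5$ and $2\pi/15$, and the theorem reads
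$$0=\tfrac\pi6-\tfrac\pi5+\tfrac12\bigl(-\tfrac\pi5+2\cdot\tfrac{2\pi}{15}\bigr).$$
Counting $(1:1)_\Q$ once would give $-\pi/15$ on the right.

\subsection{Organization of paper}
The kernel function and the convergence lemmas are in \S\ref{kernel}. The integral of the kernel against the Eisenstein series is computed spectrally in \S\ref{spectral} and geometrically in \S\ref{geometric}, for $2<\Re w<m$. In \S\ref{proof} we continue the resulting identity and obtain Theorem~\ref{thm}. The local formulas used there are proved in \S\ref{local}.

\subsection{Notation}
Let $G=\GL(2)$, with center $Z$ and upper triangular subgroup $B$. Let $\bK=\prod_v\bK_v$, where $\bK_v$ is $\GL_2(\fo_v)$ or $\mathrm O(2)$. The group $\bK_0(\fn\fo_v)$ consists of the elements of $\bK_v$ with lower left entry in $\fn\fo_v$. Put $p(x,y)=\sm yx01$. Let $\psi=\prod_v\psi_v$ be the standard character of $\A/F$. Thus $\psi_v(x)=e^{2\pi ix}$ at infinite places, while at finite places $\psi_v$ has conductor $\fp_v^{-d_v}$, with $\prod_vq_v^{d_v}=D_F$.

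We use $dx$ and $d^\times y=dy/|y|$ at real places, and give volume $1$ to $\fo_v$, to $\fo_v^\times$ and to each $\bK_v$. Then $\vol(\A/F)=D_F^{1/2}$. The measure on $Z\backslash G$ is $dg=|y|^{-1}dx\,d^\times y\,dk$ for $g=p(x,y)k$, locally and globally. Set
$$\xi_v(w)=\frac{\zeta_v(w)}{\zeta_v(2w)}=\begin{cases}1+q_v^{-w}&(v\in\Sigma_\fin),\\2^{1-w}\,\Gamma_\R(w+1)^{-1}&(v\in\Sigma_\infty),\end{cases}\qquad\xi(w)=\frac{\zeta_F(w)}{\zeta_F(2w)}.$$
From now on $\Re s_v>2$ for $v\in S$, so that $m>2$. Implied constants may depend on $F$, $l$, $\fn$, $S$ and $\bs$.

\section{Construction of the kernel function}\label{kernel}

\subsection{The test function}
For a finite place $v$, let $\one_v$ be the characteristic function of $\mathrm M_2(\fo_v)$. Define $\Phi=\prod_v\Phi_v$ on $Z_\A\backslash G_\A$ by
$$\Phi_v(g)=\begin{cases}
\delta(\det g>0)\,(4\det g)^{l_v/2}\{a+d+i(b-c)\}^{-l_v}&(v\in\Sigma_\infty),\\
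-q_v^{-(s_v+1)/2}\sum_{j\in\Z}\one_v(\varpi_v^jg)\,|\det(\varpi_v^jg)|_v^{(s_v+1)/2}&(v\in S),\\
\ch_{Z_v\bK_0(\fn\fo_v)}(g)&(\text{otherwise}),
\end{cases}$$
where $g=\sm abcd$ and $\ch$ denotes a characteristic function. Let $\|g\|_v$ be the Euclidean norm of $(a,b,c,d)$ at infinite places and the maximum norm at finite places. It is bi-$\bK_v$-invariant, and $\|g\|_v^2\ge|\det g|_v$. From $|a+d+i(b-c)|^2=\|g\|_v^2+2\det g$, and by summing the geometric series for $v\in S$, we get
\begin{equation}\label{size}
|\Phi_v(g)|\asymp\begin{cases}\delta(\det g>0)\,(|\det g|_v^{1/2}/\|g\|_v)^{l_v}&(v\in\Sigma_\infty),\\(|\det g|_v^{1/2}/\|g\|_v)^{\Re s_v+1}&(v\in S).\end{cases}
\end{equation}

Let $v\in\Sigma_\infty$. We use the following classical facts (\cite[\S\S10, 11, 14]{KL}). The function $\overline{\Phi_v}$ is the matrix coefficient of a unit vector of weight $l_v$ in the discrete series of weight $l_v$. It is integrable modulo $Z_v$, and its squared $L^2$-norm is $4\pi/(l_v-1)$. By Schur orthogonality, $\frac{l_v-1}{4\pi}\Phi_v$ acts in any unitary representation of $Z_v\backslash G_v$ as the orthogonal projection onto the vectors of weight $l_v$ in the isotypic part of that discrete series.

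Let $v\in S$. The integral matrices with $\ord_v\det=k$ form $1+q_v+\dots+q_v^k$ cosets of $\bK_v$, so $\Phi_v$ is integrable modulo $Z_v$. These cosets define the $k$-th Hecke operator. Its eigenvalue on the spherical vector of $\pi_v$ is $q_v^{k/2}\lambda_k$, where
\begin{equation}\label{hecke}
\textstyle\sum_{k\ge0}\lambda_kY^k=(1-x_v(\pi)Y+Y^2)^{-1}.
\end{equation}
Hence $\Phi_v$ acts on that vector by $-q_v^{-(s_v+1)/2}\sum_k\lambda_kq_v^{-ks_v/2}$, which is the $v$-factor of $R(\bs,\pi)$.

Put $\Phi_v^\bK(g)=\int_{\bK_v}\Phi_v(k^{-1}gk)\,dk$ and $\Phi^\bK=\prod_v\Phi_v^\bK$. At an infinite place, $\Phi_v^\bK$ is the mean of $\Phi_v$ and $\overline{\Phi_v}$. At a finite place outside $S(\fn)$, it is $\Phi_v$. For $v\in S(\fn)$, it is supported in $Z_v\bK_v$, and
\begin{equation}\label{fix}
(1+q_v)\,\Phi_v^\bK(g)=\#\{\text{fixed points of $g$ on }\mathbb P^1(\fo_v/\fp_v)\},\qquad g\in\bK_v.
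\end{equation}

\subsection{Convergence lemmas}

\begin{lem}\label{sum}
Let $\Gamma$ be a discrete subgroup of a locally compact group, and $f\ge0$ an integrable function on that group. Suppose $f(x)\ll f(xu)$ for all $x$ and all $u$ in a neighborhood $\cU$ of the identity. Then $\sum_{\gamma\in\Gamma}f(x^{-1}\gamma y)$ is bounded and uniformly convergent for $x,y$ in any compact set.
\end{lem}
\begin{proof}
Shrink $\cU$ so that it is compact and, for all such $x,y$, the sets $x^{-1}\gamma y\,\cU$ $(\gamma\in\Gamma)$ are disjoint. The term of $\gamma$ is majorized by the integral of $f$ over the corresponding set. These sets leave every compact set as $\gamma\to\infty$, uniformly in $x,y$.
\end{proof}

For $(t,n)\in F\times F^\times$, write $P(x)=x^2-tx+n$ and
$$\gamma_{t,n}(x,y)=\begin{bmatrix}x&-P(x)/y\\y&t-x\end{bmatrix}.$$
This is the general matrix with trace $t$, determinant $n$ and invertible lower left entry. Set
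$$I^+(t,n;\sigma)=\int_{\A^\times}\int_\A\int_\bK|\Phi(k^{-1}\gamma_{t,n}(x,y)k)|\,|y|^{\sigma-1}\,dk\,dx\,d^\times y.$$

\begin{lem}\label{majorant}
If $2<\sigma<m$, then $\sum_{n\in\cN}\sum_{t\in F}I^+(t,n;\sigma)<\infty$.
\end{lem}
\begin{proof}
The integrand vanishes unless $\ord_v(n)$ is even at all $v\in\Sigma_\fin-S$. By the finiteness of the class group and the unit theorem, this leaves finitely many $n\in\cN$. Fix one of them, and a finite set $S'\supset\Sigma_\infty\cup S$ outside which $n$ is a unit. For $x\in\A$, put
$$h(x)=\prod_{v\in S'}\max(1,|x_v|_v)^{-1}\prod_{v\notin S'}\ch_{\fo_v}(x_v).$$
Let $\det g=n$. For $v\in S'$ we have $\Phi_v(g)\ll\max(1,\|g\|_v)^{-m-1}$, by \eqref{size} or by compactness of the support. For $v\notin S'$ we have $0\le\Phi_v(g)\le\one_v(g)$. Put $\eta=(m-\sigma)/3$, and share the exponent $m+1$ among the three entries other than the upper right one:
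$$\Phi(k^{-1}\gamma_{t,n}(x,y)k)\ll h(x)^{1+\eta}\,h(t-x)^{1+\eta}\,h(y)^{\sigma-1+\eta}.$$
The function $h^{1+\eta}$ is integrable on $\A$. By Lemma~\ref{sum} and the compactness of $\A/F$, the sum $\sum_th(t-x)^{1+\eta}$ is bounded in $x$. Finally, $\int_{\A^\times}h(y)^{\sigma-1+\eta}|y|^{\sigma-1}d^\times y$ is a finite product of convergent integrals times $\prod_{v\notin S'}\zeta_v(\sigma-1)$, which is finite because $\sigma>2$.
\end{proof}

\subsection{The kernel function}
Set $\bPhi(g,g')=\sum_{\gamma\in Z_F\backslash G_F}\Phi(g^{-1}\gamma g')$. By \eqref{size} and Lemma~\ref{sum}, the series converges absolutely and locally uniformly. For $\pi\in\Pi_{\rm cus}(l,\fn)$, let $\cB_\pi$ be an orthonormal basis of the vectors of weight $l$ in $\pi$ which are fixed by all $\bK_0(\fn\fo_v)$.

\begin{prop}\label{expansion}
We have
$$\bPhi(g,g')=D_F\,C(l,\fn)\sum_{\pi\in\Pi_{\rm cus}(l,\fn)}R(\bs,\pi)\sum_{\varphi\in\cB_\pi}\varphi(g)\overline{\varphi(g')}.$$
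\end{prop}
\begin{proof}
The left side is a continuous kernel for the action of $\Phi$ on $L^2(Z_\A G_F\backslash G_\A)$. The subspace on which the archimedean groups act by discrete series is cuspidal (\cite[Theorem 4.3]{Wallach}). For $v\in\Sigma_\fin-S$, the function $\Phi_v$ acts as $[\bK_v:\bK_0(\fn\fo_v)]^{-1}$ times the projection onto the $\bK_0(\fn\fo_v)$-fixed vectors. Together with the action of the other $\Phi_v$ described above, this shows that the right side is a continuous kernel for the same operator.
\end{proof}

\section{The spectral side}\label{spectral}
Let $\by$ be the $Z_\A$-invariant function on $G_\A$ with $\by(p(x,y)k)=|y|$. The Eisenstein series $\cE(w;g)=\sum_{\gamma\in B_F\backslash G_F}\by(\gamma g)^w$ converges for $\Re w>1$. It continues meromorphically, with moderate growth in $g$ (\cite[\S19]{Jacquet}). Its constant term is $\by^w+D_F^{-1/2}\zeta_F(2w-1)\zeta_F(2w)^{-1}\by^{1-w}$, and its residue at $w=1$ is the constant
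\begin{equation}\label{res}
\tfrac12D_F^{-1/2}\operatorname{Res}_{w=1}\xi(w).
\end{equation}
As cusp forms decay rapidly, Proposition~\ref{expansion} shows that both integrals in
\begin{equation}\label{II}
\mathbb I(w)=\int_{Z_\A G_F\backslash G_\A}\bPhi(g,g)\,\cE(w;g)\,dg=\int_{Z_\A B_F\backslash G_\A}\bPhi(g,g)\,\by(g)^w\,dg
\end{equation}
converge absolutely for $\Re w>1$.

\begin{prop}\label{spec}
For $\Re w>1$, we have $D_F^{w-1}\xi(w)^{-1}\,\mathbb I(w)=\hat I^0_{\rm cusp}(\bs,z)$.
\end{prop}
\begin{proof}
We take for $\cB_\pi$ a basis of pure tensors which, at each $v\in S(\fn)$, are eigenvectors of the Atkin-Lehner involution $\iota_v=\sm01{\varpi_v}0$. Let $\prod_vW_v$ be the $\psi$-Whittaker function of $\varphi\in\cB_\pi$. The sign $\doteq$ will mean equality up to a non-zero factor independent of $w$. For large $\Re w$, unfolding and Parseval's identity give
$$\int\cE(w;g)|\varphi(g)|^2dg\doteq\prod_v\Psi_v,\qquad\Psi_v=\int_{F_v^\times}\int_{\bK_v}|W_v(p(0,y)k)|^2|y|_v^{w-1}dk\,d^\times y.$$
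We insert the standard values of Whittaker new vectors (\cite{Bump}, \cite{Casselman}). Write $L_v=L(w,\pi_v;\Ad)$, and at finite places $q=q_v$, $X=q^{-w}$ and $W_v[k]=W_v(p(0,\varpi_v^{k-d_v}))$. The last quantity vanishes for $k<0$.

(i) If $v\in\Sigma_\infty$, then $|W_v(p(0,y))|^2\doteq\delta(y>0)y^{l_v}e^{-4\pi y}$. Hence
$$\Psi_v\doteq(4\pi)^{-w}\Gamma(w+l_v-1)\doteq\xi_v(w)L_v.$$

(ii) If $v\in\Sigma_\fin-S(\fn)$, then $W_v$ is the spherical vector $W^0$, with $W^0[k]=q^{-k/2}\lambda_k$ and $\lambda_k\in\R$ as in \eqref{hecke}. Hence $\Psi_v=q^{d_v(w-1)}M_0$, where
$$\textstyle M_0=\sum_k\lambda_k^2X^k=(1+X)L_v=\xi_v(w)L_v.$$

For $v\in S(\fn)$, the cosets in $\bK_v/\bK_0(\fp_v)$ are represented by $1$ and the $q$ matrices $p(b,1)\sm0110$ with $b\in\fo_v/\fp_v$. Modulo the center, the latter equal $p(b,\varpi_v)\iota_v$. Since $W_v$ is an eigenvector of $\iota_v$, each of them contributes $q^{w-1}$ times as much as the identity coset. Thus
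$$\Psi_v\doteq q^{d_vw}(1+q^w)\textstyle\sum_kq^k|W_v[k]|^2X^k.$$

(iii) If $v\in S(\ff_\pi)$, then $|W_v[k]|\doteq q^{-k}$ for $k\ge0$, and $\Psi_v\doteq q^{d_vw}\xi_v(w)L_v\,\rho_v$ with $\rho_v=q^{w-1}$.

(iv) If $v\in S(\fn\ff_\pi^{-1})$, the two eigenvectors are $W_v=W^0\pm\iota_vW^0$. They satisfy $W_v[k]=q^{-k/2}(\lambda_k\pm q^{1/2}\lambda_{k-1})$, with $\lambda_{-1}=0$. Put $M_1=\sum_k\lambda_k\lambda_{k-1}X^k$. Multiplying $\lambda_k+\lambda_{k-2}=x_v(\pi)\lambda_{k-1}$ by $\lambda_{k-1}X^k$ and summing over $k\ge1$, we get $(1+X)M_1=x_v(\pi)XM_0$. Therefore
$$\Psi_v\doteq q^{d_vw}(1+q^w)\{(1+qX)M_0\pm2q^{1/2}M_1\}\doteq q^{d_vw}\xi_v(w)L_v\,\rho_v,$$
where
$$\rho_v=\rho_v^\pm=\frac{1+Q_v^{(z)}\pm2Q(\pi_v)}{2(1\pm Q(\pi_v))},\qquad\rho_v^++\rho_v^-=1+\frac{Q_v^{(z)}-Q(\pi_v)^2}{1-Q(\pi_v)^2}.$$

Every $\rho_v$ equals $1$ at $w=1$. So the remaining constant is determined by \eqref{res} and $\|\varphi\|=1$, and we obtain
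$$\int\cE(w;g)|\varphi(g)|^2dg=\tfrac12D_F^{w-3/2}\,\xi(w)\frac{L(w,\pi;\Ad)}{L(1,\pi;\Ad)}\prod_{v\in S(\fn)}\rho_v.$$
The sum of $\prod_v\rho_v$ over $\cB_\pi$ is $\nr(\fn)^{w-1}W_\fn^{(z)}(\pi)$. Proposition~\ref{expansion} now gives the assertion.
\end{proof}

\section{The geometric side}\label{geometric}
In this section $2<\Re w<m$.

\subsection{Unfolding}
Write $\bPhi(g,g)=\bPhi_B(g)+\bPhi'(g)$, where $\bPhi_B$ collects the terms with $\gamma\in Z_F\backslash B_F$. Both parts are left $B_F$-invariant. An element of $Z_F\backslash G_F$ has exactly two lifts with determinant in $\cN$. Moreover
$$p(x,y)^{-1}\gamma_{t,n}(0,1)\,p(x,y)=\gamma_{t,n}(-x,y),$$
so $Z_F\backslash B_F$ acts simply transitively by conjugation on the elements of $G_F-B_F$ with trace $t$ and determinant $n$. Hence
$$\bPhi'(g)=\tfrac12\sum_{n\in\cN}\sum_{t\in F}\sum_{b\in Z_F\backslash B_F}\Phi(g^{-1}b^{-1}\gamma_{t,n}(0,1)\,bg).$$
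The sum over $b$ unfolds the integral over $Z_\A B_F\backslash G_\A$ to one over $Z_\A\backslash G_\A$. By Lemma~\ref{majorant}, the result converges absolutely. Thus $\bPhi'\by^w$ is integrable, and by \eqref{II} so is $\bPhi_B\by^w$. Denoting the integral of the latter by $\mathbb I_B(w)$, we have
\begin{equation}\label{unfold}
\mathbb I(w)=\mathbb I_B(w)+\tfrac12\sum_{n\in\cN}\sum_{t\in F}I(t,n;w),\qquad|I(t,n;w)|\le I^+(t,n;\Re w),
\end{equation}
where $I(t,n;w)$ is the product over all places of
\begin{equation}\label{Iv}
I_v(t,n;w)=\int_{F_v^\times}\int_{F_v}\Phi_v^\bK(\gamma_{t,n}(x,y))\,|y|_v^{w-1}\,dx\,d^\times y.
\end{equation}
The substitution $(x,y)\mapsto(cx,cy)$ shows that
\begin{equation}\label{scale}
I_v(ct,c^2n;w)=|c|_v^w\,I_v(t,n;w),\qquad c\in F_v^\times.
\end{equation}

\subsection{The upper triangular term}

\begin{prop}\label{borel}
We have $\mathbb I_B(w)=D_F^w\,\zeta_F(w)\prod_vU_v(w)$.
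\end{prop}
\begin{proof}
By definition,
$$\mathbb I_B(w)=\int_{F^\times\backslash\A^\times}\int_{F\backslash\A}\sum_{a\in F^\times}\sum_{b\in F}\Phi^\bK\Bigl(p\bigl(\tfrac{b+(a-1)x}y,a\bigr)\Bigr)\,dx\,|y|^{w-1}d^\times y.$$
For fixed $y$ the series converges uniformly in $x$. For $a\ne1$, the sum over $b$ and the integral over $x$ combine to $|y|\int_\A\Phi^\bK(p(x,a))\,dx$. This is zero, because $\int_\R(a+1\pm ix)^{-l_v}dx=0$ for $a>0$.

The term $a=1$ is $D_F^{1/2}\sum_b\phi(b/y)$, where $\phi(x)=\Phi^\bK(p(x,1))$. By the definition of $\Phi$ and \eqref{fix}, the factors of $\phi$ are
$$\phi_v=\begin{cases}
\frac12\{(1+ix/2)^{-l_v}+(1-ix/2)^{-l_v}\}&(v\in\Sigma_\infty),\\
-q_v^{-(s_v+1)/2}\sum_{j\ge0}q_v^{-j(s_v+1)}\ch_{\fp_v^{-j}}&(v\in S),\\
(\ch_{\fo_v}+q_v\ch_{\fp_v})/(1+q_v)&(v\in S(\fn)),\\
\ch_{\fo_v}&(\text{otherwise}).
\end{cases}$$
Let $\hat\phi(y)=\int_\A\phi(x)\psi(-xy)\,dx$. At an infinite place, Euler's integral for $\Gamma(l_v)$ and Fourier inversion give $\hat\phi_v(y)=\frac{(4\pi)^{l_v}}{2\Gamma(l_v)}|y|^{l_v-1}e^{-4\pi|y|}$. At a finite place, the transform of $\ch_{\fp_v^j}$ is $q_v^{-j}\ch_{\fp_v^{-j-d_v}}$, whose integral against $|y|_v^wd^\times y$ is $q_v^{j(w-1)}q_v^{d_vw}\zeta_v(w)$. In each of the four cases, therefore,
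$$\int_{F_v^\times}\hat\phi_v(y)|y|_v^w\,d^\times y=q_v^{d_vw}\zeta_v(w)U_v(w),$$
where $q_v^{d_vw}$ is omitted at infinite places.

The function $\hat\phi$ is bounded, has compact support in the finite adeles, decays exponentially at infinity, and vanishes at $0$. Also $\sum_b\phi((x+b)/y)$ converges absolutely and locally uniformly in $x$, as the series for $\bPhi$ does. So Poisson summation applies and gives $D_F^{1/2}\sum_b\phi(b/y)=|y|\sum_{b\ne0}\hat\phi(by)$. Thus $\mathbb I_B(w)=\int_{\A^\times}\hat\phi(y)|y|^wd^\times y$, which is the product of the local integrals above.
\end{proof}

\subsection{The orbital integrals}
We call a function of $w$ \emph{balanced} if it is holomorphic on $1-m<\Re w<m$, is invariant under $w\mapsto1-w$, and is $O(e^{C|\Im w|})$ for some $C$ on each closed substrip. No uniformity in other parameters is required. The following theorem is proved in \S\ref{local}.

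\begin{thm}\label{loc}
Let $(t,n)\in F\times F^\times$ with $\Delta=t^2-4n\ne0$.
\begin{itemize}
\item[(1)] Let $v\in\Sigma_\fin$. If $v\notin S$ and $(t,n)$ is not admissible at $v$, then $I_v(t,n;w)=0$. In all other cases the $v$-factor $\bB_v$ of $\bB_\fn^{(z)}(\bs|\Delta;n\ff_\Delta^{-2})$ is balanced, and
$$I_v(t,n;w)=\xi_v(w)L_v(w,\varepsilon_\Delta)\,q_v^{-w\ord_v(\ff_\Delta)}\,\bB_v.$$
In these cases $\bB_v=0$ if $v\in S(\fn)$ is inert and $\ord_v(n\ff_\Delta^{-2})\ge0$.
\item[(2)] Let $v\in\Sigma_\infty$. The functions $\cO_v^{\pm,(z)}(a)$ are balanced, $\cO_v^{+,(z)}(a)$ vanishes at $w=0$ and $w=1$, and
$$I_v(t,n;w)=\xi_v(w)L_v(w,\varepsilon_\Delta)\,|\Delta|_v^{w/2}\,\cO_v^{\sgn_v(\Delta),(z)}\bigl(t|\Delta|_v^{-1/2}\bigr).$$
\item[(3)] For every place $v$, we have $I_v(2,1;w)=\xi_v(w)\,\zeta_v(z)\,U_v(1-w)$.
\end{itemize}
\end{thm}

\section{Proof of the main theorem}\label{proof}
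Let $2<\Re w<m$, and multiply \eqref{unfold} by $D_F^{w-1}\xi(w)^{-1}$. By Proposition~\ref{spec}, the left side becomes $\hat I^0_{\rm cusp}(\bs,z)$. We identify the terms on the right, using $\zeta_F(1-u)=D_F^{u-1/2}\zeta_F(u)$.

By Proposition~\ref{borel}, the term $\mathbb I_B(w)$ gives
$$D_F^z\,\zeta_F(z+1)\textstyle\prod_vU_v(w)=D_F^{z/4}\hat J^0_{\rm unip}(\bs,z).$$
The pairs with $\Delta=0$ are $(\pm2,1)$. By \eqref{scale} and Theorem~\ref{loc} (3), together they give
$$D_F^{w-1}\zeta_F(z)\textstyle\prod_vU_v(1-w)=D_F^{z/4}\hat J^0_{\rm unip}(\bs,-z).$$
Among the pairs with $\Delta\ne0$, only the admissible ones contribute. For these, put
\begin{align*}
T(t,n;w)={}&(D_F\nr(\fd_\Delta))^{w/2}L(w,\varepsilon_\Delta)\\
&\times\bB_\fn^{(z)}(\bs|\Delta;n\ff_\Delta^{-2})\prod_{v\in\Sigma_\infty}\cO_v^{\sgn_v(\Delta),(z)}\bigl(t|\Delta|_v^{-1/2}\bigr).
\end{align*}
This depends only on the class $(t:n)_F$. Since $\prod_{v\in\Sigma_\infty}|\Delta|_v=\nr(\fd_\Delta)\nr(\ff_\Delta)^2$, Theorem~\ref{loc} (1) and (2) yield
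\begin{equation}\label{TI}
T(t,n;w)=D_F^{w/2}\,\xi(w)^{-1}I(t,n;w).
\end{equation}
So these pairs give $\frac12D_F^{w/2-1}\sum T(t,n;w)$. The part in which $\Delta$ is not a square is $\hat J^0_{\rm ell}(\bs,z)$, and the vanishing statement in Theorem~\ref{thm} is contained in Theorem~\ref{loc} (1).

Suppose $\Delta$ is a non-zero square. The term vanishes unless $n$ is totally positive, and then $t\ne0$. The class $(t:n)_F$ is then represented by exactly two pairs in $F\times\cN$. It also equals $(a+1:a)_F$ for exactly two values of $a$, namely the two ratios of the roots of $P$, which are totally positive and different from $1$. The pair $(a+1,a)$ has discriminant $(a-1)^2$, and it is admissible if and only if $a$ is an $S$-unit. As $D_F^{w-1}\zeta_F(w)=D_F^{-1/2}\zeta_F(1-w)$, this part is $\hat J^0_{\rm hyp}(\bs,z)$. The identity of Theorem~\ref{thm} is thus proved for $2<\Re w<m$.

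It remains to continue it. By Hecke's theorem, $(D_F\nr(\fd_\Delta))^{w/2}L(w,\varepsilon_\Delta)$ is invariant under $w\mapsto1-w$ and is bounded at infinity in vertical strips. It is entire, except for simple poles at $w=0,1$ when $\Delta$ is a square, and in that case the factors $\cO_v^{+,(z)}$ cancel the poles. Hence each $T(t,n;w)$ is balanced.

Fix $\sigma\in(2,m)$. Since $\xi(w)^{-1}$ is bounded on the line $\Re w=\sigma$, \eqref{unfold} and \eqref{TI} give
\begin{equation}\label{PL}
|T(t,n;w)|\le C_\sigma\,I^+(t,n;\sigma)
\end{equation}
on that line, with $C_\sigma$ independent of $(t,n)$. By symmetry, \eqref{PL} holds on $\Re w=1-\sigma$. By the Phragm\'en-Lindel\"of principle, it holds with the same constant for $1-\sigma\le\Re w\le\sigma$. Lemma~\ref{majorant} now shows that $\sum T(t,n;w)$ converges absolutely and uniformly on this strip.

Letting $\sigma\to m$, we see that $\hat J^0_{\rm hyp}$ and $\hat J^0_{\rm ell}$ are holomorphic for $|\Re z|<2m-1$. The function $\hat I^0_{\rm cusp}$ is entire in $z$ and the unipotent terms are meromorphic, so the identity persists on this strip. In particular, the sum of the two unipotent terms has only removable singularities there. This proves Theorem~\ref{thm}. \qed

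\section{Explicit formulas of local orbital integrals}\label{local}
We prove Theorem~\ref{loc}. The subscript $v$ is dropped from $\fo_v$, $\fp_v$, $\varpi_v$, $q_v$, $s_v$, $l_v$, $\one_v$ and $|\ |_v$, and we write $I_v$ for $I_v(t,n;w)$.

\subsection{The non-archimedean places}\label{finite}
Let $\theta$ be the class of $x$ in the algebra $E=F_v[x]/(P)$; its trace and norm are $t$ and $n$. For a function $\phi$ on matrices, let $I(\phi;\theta)$ be the integral \eqref{Iv} with $\phi$ in place of $\Phi_v^\bK$. We use the same notation for any element of $E-F_v$, with its own trace and norm. The substitution $(x,y)\mapsto(b+cx,cy)$ gives
\begin{equation}\label{affine}
I(\phi;b+c\theta)=|c|^w\,I\bigl(\phi(b+c\,\cdot\,);\theta\bigr),\qquad b\in F_v,\ c\in F_v^\times.
\end{equation}
Put $X=q^{-w}$ and $\cZ(\theta)=I(\one;\theta)$. This vanishes unless $t,n\in\fo$, and in that case
$$\cZ(\theta)=\sum_{k\ge0}r_kX^k,\qquad r_k=\#\{x\in\fo/\fp^k\mid P(x)\equiv0\bmod\fp^k\}.$$

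\subsubsection{Counting roots}
Suppose $\Delta\ne0$, and let $\fo_E$ be the maximal order of $E$. Let $\varepsilon=1,-1$ or $0$ according as $E$ is split, an unramified field or a ramified field, so that $L_v(u,\varepsilon_\Delta)=(1-\varepsilon q^{-u})^{-1}$. If $\theta\in\fo_E$, then $\fo[\theta]=\fo+\fp^f\fo_E$ for some $f\ge0$, which we call the conductor of $\theta$. Comparing discriminants shows that $f=\ord_v(\ff_\Delta)$. With $\alpha=q^w$ and $\beta=q^{1-w}$, set
$$\omega(f)=\frac{(\alpha-\varepsilon)\alpha^f-(\beta-\varepsilon)\beta^f}{\alpha-\beta}.$$
For $f\ge0$ this is a symmetric polynomial in $\alpha,\beta$. We have $\omega(0)=1$ and $q\,\omega(-1)=\varepsilon$. Since $\frac{\alpha-\varepsilon}{\alpha-\beta}=\zeta_v(2w-1)/L_v(w,\varepsilon_\Delta)$, the definitions in \S\ref{main} read
\begin{equation}\label{Oomega}
\cO_{v,0}^{\Delta,(z)}(a)=\omega(f),\qquad\cO_{v,1}^{\Delta,(z)}(a)=\frac{\omega(f)+q\,\omega(f-1)}{1+q}\qquad(|a|=q^{2f}).
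\end{equation}

\begin{lem}\label{count}
If $\theta\in\fo_E$ has conductor $f$, then
$$\cZ(\theta)=\cZ_0\,q^{-fw}\,\omega(f),\qquad\cZ_0=\frac{1+X}{1-\varepsilon X}=\xi_v(w)L_v(w,\varepsilon_\Delta).$$
\end{lem}
\begin{proof}
Let $f=0$. If $\varepsilon=\pm1$, then $P$ is separable modulo $\fp$, and Hensel's lemma gives $r_k=1+\varepsilon$ for all $k\ge1$. If $\varepsilon=0$, then a translate of $P$ is an Eisenstein polynomial, so $r_1=1$ and $r_k=0$ for $k\ge2$. In each case $\cZ(\theta)=\cZ_0$.

Let $f\ge1$. Then $\theta=b+\varpi\theta'$, where $b\in\fo$ and $\theta'\in\fo_E$ has conductor $f-1$. Let $P_1$ and $r_k'$ be the polynomial and the root numbers of $\theta'$. We have $P(x)\equiv(x-b)^2\bmod\fp$ and $P(b+\varpi x)=\varpi^2P_1(x)$. Hence $r_0=r_1=1$ and $r_k=qr'_{k-2}$ for $k\ge2$, that is,
$$\cZ(\theta)=1+X+qX^2\cZ(\theta').$$
The claimed expression obeys the same recursion, because $\omega(f)=(\alpha-\varepsilon)\alpha^{f-1}+\beta\,\omega(f-1)$.
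\end{proof}

\subsubsection{The proof of Theorem~\ref{loc} (1)}
If $v\notin S$, then $\Phi_v^\bK$ is supported in $Z_v\bK_v$, which gives the first assertion. Replacing $\theta$ by $c\theta$ multiplies both sides of the claimed formula by $|c|^w$. So we may assume $\theta\in\fo_E-\varpi\fo_E$. A local generator $a$ of $n\ff_\Delta^{-2}$ has $|a|=|n|q^{2f}$, and admissibility at $v$ now means $n\in\fo^\times$.

(i) Let $v\notin S\cup S(\fn)$ and $n\in\fo^\times$. Then $\Phi_v^\bK=\one$ on matrices of determinant $n$. So $I_v=\cZ(\theta)$, and the formula follows from Lemma~\ref{count} and \eqref{Oomega}.

(ii) Let $v\in S(\fn)$ and $n\in\fo^\times$. We apply \eqref{fix} to an integral matrix $g$ with characteristic polynomial $P$. If $g$ is congruent to a scalar $b$ modulo $\fp$, then $(\theta-b)/\varpi$ is integral and $f\ge1$. So for $f=0$ the matrix $g$ is not scalar modulo $\fp$, and it has $r_1=1+\varepsilon$ fixed points. This gives $I_v=\frac{1+\varepsilon}{1+q}\cZ_0$, in agreement with \eqref{Oomega}; in particular $\bB_v=0$ if $f=0$ and $\varepsilon=-1$.

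For $f\ge1$, write $\theta=b+\varpi\theta'$ as above. Modulo $\fp$, the only eigenvalue of $g$ is $b$. So $g$ has $1+q$ fixed points if $g\equiv b$, and one otherwise. In other words, $(1+q)\Phi_v^\bK(g)=\one(g)+q\one((g-b)/\varpi)$. By \eqref{affine},
\begin{equation}\label{level}
(1+q)I_v=\cZ(\theta)+q^{1-w}\cZ(\theta').
\end{equation}
By Lemma~\ref{count} this is $\cZ_0q^{-fw}\{\omega(f)+q\,\omega(f-1)\}$, as required.

(iii) Let $v\in S$, and put $Y=q^{-s-1}$. The definition of $\Phi_v$ and \eqref{affine} give
\begin{equation}\label{green}
I_v=-q^{-\frac{s+1}2}|n|^{\frac{s+1}2}\sum_{j\ge0}Y^jq^{jw}\cZ(\varpi^j\theta).
\end{equation}
As $\varpi^j\theta$ has conductor $f+j$, the sum is $\cZ_0q^{-fw}$ times
\begin{equation}\label{series}
\begin{split}
\sum_{j\ge0}\omega(f+j)Y^j&=\frac{\alpha-\varepsilon}{\alpha-\beta}\cdot\frac{\alpha^f}{1-\alpha Y}+\frac{\beta-\varepsilon}{\beta-\alpha}\cdot\frac{\beta^f}{1-\beta Y}\\
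&=\frac{\omega(f)-q\,\omega(f-1)Y}{(1-\alpha Y)(1-\beta Y)}.
\end{split}
\end{equation}
If $f=0$, then $|a|=|n|\le1$ and the last numerator is $1-\varepsilon Y$. This gives the first case in the definition of $\cS_v^{\Delta,(z)}$. If $f\ge1$, then $\theta=b+\varpi\theta'$ with $b$ a unit, because $\theta\notin\varpi\fo_E$. Hence $n$ is a unit and $|a|=q^{2f}>1$, and the first line of \eqref{series} gives the second case.

The expressions \eqref{Oomega} and the second line of \eqref{series} are symmetric in $\alpha,\beta$ and periodic in $\Im w$. They are holomorphic for $1-m<\Re w<m$, where $|\alpha Y|,|\beta Y|<1$. So $\bB_v$ is balanced. \qed

\subsubsection{The proof of Theorem~\ref{loc} (3) at finite places}
If $P=(x-b)^2$ with $b\in\fo$, then $r_k=q^{\lfloor k/2\rfloor}$, so that
$$\cZ(\theta)=\frac{1+X}{1-qX^2}=\xi_v(w)\zeta_v(z).$$
For $(t,n)=(2,1)$, this settles the case $v\notin S\cup S(\fn)$. The derivations of \eqref{level} and \eqref{green} apply unchanged, with $b=1$, and every $\cZ$ occurring in them has the value just found. They produce the factors $(1+q^{1-w})/(1+q)$ and $-q^{-(s+1)/2}\zeta_v(s+1-w)$, each of which is $U_v(1-w)$. \qed

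\subsection{The archimedean places}
Put $c_l=2^l\sqrt\pi\,\Gamma(l-\frac12)/\Gamma(l)$. Using principal branches, define
$$H(\tau)=c_l\int_0^\infty\frac{y^{l+w-2}\,dy}{(y^2+2\tau y+1)^{l-1/2}}\qquad(\Re\tau>-1,\ \ 1-l<\Re w<l).$$
As a function of $w$, it is holomorphic and bounded on closed substrips. The substitution $y\mapsto1/y$ shows that it is invariant under $w\mapsto1-w$. We use the integral representation \cite[8.713, 3]{GR}:
$$\fP_\nu^{-\mu}(\tau)=\sqrt{\frac2\pi}\,\frac{\Gamma(\mu+\frac12)\,(\tau^2-1)^{\mu/2}}{\Gamma(\mu+\nu+1)\Gamma(\mu-\nu)}\int_0^\infty\frac{\cosh((\nu+\frac12)u)}{(\tau+\cosh u)^{\mu+1/2}}\,du.$$
It holds for $\Re\tau>-1$, $\tau\notin(-1,1]$, $\Re(\mu+\nu)>-1$ and $\Re(\mu-\nu)>0$, where $(\tau^2-1)^{\mu/2}$ means $(\tau-1)^{\mu/2}(\tau+1)^{\mu/2}$. With $\mu=l-1$, $\nu=w-1$ and $y=e^u$, it becomes
$$(\tau^2-1)^{l/2}H(\tau)=2\pi A_v(w)\,(\tau^2-1)^{1/2}\,\fP_{w-1}^{1-l}(\tau).$$
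For $\tau=\pm ia$ with $a>0$, we have $(\tau^2-1)^{1/2}=\pm i(1+a^2)^{1/2}$. Hence, for $a\ge0$,
\begin{equation}\label{OH}
\begin{split}
\cO_v^{+,(z)}(a)&=\delta(a>1)\,\frac{(a^2-1)^{l/2}H(a)}{\Gamma_\R(w)\Gamma_\R(1-w)},\\
\cO_v^{-,(z)}(a)&=\tfrac12(-1-a^2)^{l/2}\{H(ia)+H(-ia)\}.
\end{split}
\end{equation}
By Stirling's formula these functions are balanced, and the first vanishes at $w=0,1$.

\subsubsection{The proof of Theorem~\ref{loc} (2), and of (3) at infinite places}
By \eqref{scale} we may assume $t\ge0$. If $n<0$, then $I_v=0$; also $\Delta>t^2$, so the right side of (2) is $0$. Let $n>0$. We have
$$\Phi_v^\bK(\gamma_{t,n}(x+\tfrac t2,y))=\tfrac12(-4n)^{l/2}\,y^l\sum_\pm(x^2+y^2\pm ity-\Delta/4)^{-l},$$
which is even in $y$. For $\lambda\notin(-\infty,0]$, the beta integral gives $\int_\R(x^2+\lambda)^{-l}dx=2^{-l}c_l\lambda^{1/2-l}$. Therefore
\begin{equation}\label{real}
I_v=(-n)^{l/2}c_l\sum_\pm\int_0^\infty\frac{y^{l+w-2}\,dy}{(y^2\pm ity-\Delta/4)^{l-1/2}}.
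\end{equation}
If $\Delta\ne0$, put $r=|\Delta|^{1/2}/2$ and $a=t/(2r)$, and note that $\xi_v(w)|\Delta|^{w/2}=2r^w/\Gamma_\R(w+1)$.

Suppose $\Delta<0$. Then $n=r^2(1+a^2)$ and $L_v(w,\varepsilon_\Delta)=\Gamma_\R(w+1)$. The substitution $y\mapsto ry$ in \eqref{real}, together with \eqref{OH}, gives $I_v=2r^w\cO_v^{-,(z)}(a)$, as required.

Suppose $\Delta\ge0$. Then $y^2\pm ity-\Delta/4=(y\pm i\mu_1)(y\pm i\mu_2)$, with $\mu_1=t/2+\sqrt n>0$ and $\mu_2=t/2-\sqrt n\ge0$. Each integrand in \eqref{real} thus extends holomorphically to the quadrant between $\R_{>0}$ and $\pm i\R_{>0}$. There it is $O(|y|^{\Re w-3/2})$ at $0$ and $O(|y|^{\Re w-l-1})$ at infinity. Rotating the path to $\pm i\R_{>0}$ produces the factor $(\pm i)^{w-l}$, whence
$$I_v=2\cos\bigl(\tfrac{\pi w}2\bigr)\,n^{l/2}c_l\int_0^\infty\frac{y^{l+w-2}\,dy}{(y^2+ty+\Delta/4)^{l-1/2}}.$$
Here $\cos(\pi w/2)=\Gamma_\R(1+w)^{-1}\Gamma_\R(1-w)^{-1}$. If $\Delta>0$, then $n=r^2(a^2-1)$ and $L_v(w,\varepsilon_\Delta)=\Gamma_\R(w)$. The substitution $y\mapsto ry$ and \eqref{OH} give
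$$I_v=2r^w\,\frac{\Gamma_\R(w)}{\Gamma_\R(1+w)}\,\cO_v^{+,(z)}(a),$$
which completes the proof of (2). If $(t,n)=(2,1)$, the last integral is the beta integral $2^{w-l}\Gamma(w-\frac12)\Gamma(l-w)/\Gamma(l-\frac12)$. Hence
$$I_v=\frac{2^{w+1}\sqrt\pi\,\Gamma(w-\frac12)\,\Gamma(l-w)}{\Gamma_\R(1+w)\Gamma_\R(1-w)\,\Gamma(l)}=\xi_v(w)\,\Gamma_\R(2w-1)\,U_v(1-w),$$
which is (3). \qed

\end{document}
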